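\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title[Matrix kernels without matrix inversion]
{Matrix kernels for measures on partitions: a proof without matrix
inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strahov's Pfaffian formula for the
correlation functions of the $z$-measures with Jack parameter $2$ and
$z'=z-1$, and of the underlying formula for Pfaffian Schur measures.
Moving the prescribed points to the first columns of a Jacobi--Trudi
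determinant removes the constraint from the sum that defines the
correlation function. Littlewood's identity then evaluates this sum,
and the resulting product is Schur's Pfaffian.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Preliminaries and formulation of the problem}
Random Young diagrams with Pfaffian correlations govern increasing
subsequences of random involutions and polynuclear growth on a flat
substrate, see Baik and Rains \cite{BaikRains}, Rains \cite{Rains},
and Ferrari \cite{Ferrari}. The basic examples are the Plancherel
measures with Jack parameter $\theta=2$ or $1/2$. They are
degenerations of the $z$-measures $\MC_{z,z',\theta,\xi}$ on the set
$\Y$ of Young diagrams. For $\theta=1$ the $z$-measures come from
harmonic analysis on the infinite symmetric group (Kerov, Olshanski,
and Vershik \cite{KOV}) and are determinantal (Borodin and Olshanski
\cite{BO1}). For general $\theta$ see Kerov \cite{Kerov}, and Borodin
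and Olshanski \cite{BO2}.

For $\theta=2$ one encodes a diagram $\lambda$ by the configuration
$$
\DC_2(\lambda)=\{\lambda_j-2j:\ j\geq 1\}\subset\Z,
$$
and asks for the total mass of the diagrams whose configuration
contains a given finite set $X$. Strahov \cite{Strahov1} proved that
for $z'=z-1$ this mass is a Pfaffian, and found its $2\times2$ matrix
kernel explicitly. His proof goes through the inverse of a
semi-infinite Gram matrix. Our aim is to reach the same formula by
summing the defining series directly.

\subsection{Summary of results}
\subsubsection{The $z$-measures}
Theorem \ref{ThmZ} is the main result of \cite{Strahov1} (Theorem 3.1
there). We prove both its contour integral form and its
hypergeometric form, for all $z\in\C$ and $0<\xi<1$, together with
the absolute convergence of the series involved.

\subsubsection{Pfaffian Schur measures}
As in \cite{Strahov1}, the result follows from a statement about the
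weights $s_{\hat\lambda}$, where
$\hat\lambda=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots)$. This
is Theorem \ref{ThmSchur}, which we obtain both numerically and as an
identity of formal series. Its proof has three steps.
\begin{enumerate}
\item Each point of $\DC_2(\lambda)$ labels two adjacent columns of
the Jacobi--Trudi determinant for $s_{\hat\lambda}$. Move the pairs
labelled by $X$ to the front. The other pairs may now be summed over
\emph{all} diagrams, since a collision with $X$ produces two equal
columns.
\item Take the generating function in the indices of the front
columns. The remaining sum becomes the normalization constant of the
measure at shifted parameters, which is Littlewood's product.
\item Up to factors depending on one variable each, the result is the
product in Schur's Pfaffian identity.
\end{enumerate}
We include the short classical proofs of the identities of Littlewood
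and Schur. The only facts about symmetric functions that we quote are
the Jacobi--Trudi, Pieri, branching, Cauchy and hook-content formulae.

\subsubsection{The Plancherel measure}
A second specialization gives the Bessel-type kernel of
\cite[Theorem 7.1]{Strahov1}, see Section \ref{SectionPlancherel}.

\subsection{Remarks on related works}
\subsubsection{}
The proof in \cite{Strahov1} follows Rains \cite{Rains}. It needs a
general Pfaffian theorem for finite ensembles in the style of Tracy
and Widom \cite{TW}, a lemma on the convergence of inverses of
truncated Gram matrices, and a Toeplitz factorization of the limiting
matrix. None of these is used below. Our first step is the familiar
way of writing a correlation function of a finite ensemble (fix $n$
arguments, sum over the rest). The point is that here the sum can be
done in closed form.

\subsubsection{}
Borodin and Rains \cite{BR} treat the Pfaffian Schur process by a
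Pfaffian version of the Eynard--Mehta theorem. They find each entry
of the inverse Gram matrix by deleting two variables from
Littlewood's product, and then turn sums of residues into integrals.
This is the closest precedent for our second step, which can be read
as a formal deletion of $2n$ variables. Because we apply it to the
correlation function itself, neither the Eynard--Mehta theorem nor
the residue calculation is required.

\subsubsection{}
Betea, Bouttier, Nejjar, and Vuleti\'c \cite{BBNV} extend the free
fermion method of Okounkov \cite{Okounkov} by means of boundary
states and an adapted Wick theorem. Ghosal \cite{Ghosal}, following
Aggarwal \cite{Aggarwal}, applies Macdonald difference operators to
the normalization constant. Multiple contour integrals with a product
integrand occur in both approaches, and the idea of recognizing such
a product as a determinant or a Pfaffian is not ours. Our Lemma
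\ref{LemmaShift} is the classical formula for a product of Bernstein
operators \cite[I.5, Example 29]{Macdonald}, which correspond to
fermionic creation operators. In that language, Lemma \ref{LemmaFree}
says that the event $X\subset\DC_2(\lambda)$ is detected by creation
operators alone. This is why one Vandermonde determinant can replace
the operator formalism.

The papers \cite{BR,BBNV,Ghosal} cover more general, multi-time
models, which we do not consider. They deal with the configuration
$\{\hat\lambda_j-j\}$, so a further argument is needed to pass from
their theorems to $\DC_2(\lambda)$.

\subsubsection{}
Strahov \cite{Strahov2} later computed the kernel for general
admissible $z,z'$, by analytic continuation of the Meixner symplectic
ensemble. The present argument is confined to the case $z'=z-1$ of
\cite{Strahov1}.

\section{The $z$-measures with the parameter $\theta=2$}
Our notation for partitions is that of Macdonald \cite{Macdonald}.
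For $\lambda\in\Y$, with transposed diagram $\lambda'$, put
\begin{align*}
(z)_{\lambda,2}&=\prod_{(i,j)\in\lambda}(z+j-2i+1),\\
H(\lambda,2)&=\prod_{(i,j)\in\lambda}
   \bigl(\lambda_i-j+2(\lambda'_j-i)+1\bigr),\\
H'(\lambda,2)&=\prod_{(i,j)\in\lambda}
   \bigl(\lambda_i-j+2(\lambda'_j-i)+2\bigr).
\end{align*}
For $z,z'\in\C$ and $0<\xi<1$ the $z$-measure with $\theta=2$ is
\begin{equation}\label{EqZMeasure}
\MC_{z,z',2,\xi}(\lambda)=(1-\xi)^{zz'/2}\,\xi^{|\lambda|}\,
\frac{(z)_{\lambda,2}(z')_{\lambda,2}}{H(\lambda,2)H'(\lambda,2)}.
\end{equation}
In general it is complex valued. Throughout the paper
$X=\{x_1,\ldots,x_n\}$ is a set of $n$ distinct integers, and the
correlation function is
$$
\varrho_{z,z',2,\xi}(X)
=\sum_{\lambda:\,X\subset\DC_2(\lambda)}\MC_{z,z',2,\xi}(\lambda).
$$

\section{Main result}
All kernels in this paper are built from a function $G$ of one
variable by the formulae
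\begin{equation}\label{EqS}
S(x,y)=\frac{1}{(2\pi\ii)^2}\oint\!\!\oint
\frac{G(w_1)G(w_2)\,(w_2-w_1)}{(w_1w_2-1)(w_1^2-1)(w_2^2-1)}\,
\frac{dw_1dw_2}{w_1^xw_2^y},
\end{equation}
\begin{equation}\label{EqK}
K(x,y)=\begin{bmatrix}
S(x+1,y+1)&-S(x+1,y)\\
-S(x,y+1)&S(x,y)
\end{bmatrix}.
\end{equation}
Contours are always positively oriented. For $k,m\geq1$ set
\begin{equation}\label{EqUpsilon}
\Upsilon_{k,m}=\begin{cases}
-1,& k\text{ odd},\ m\text{ even},\ k<m,\\
\phantom{-}1,& k\text{ even},\ m\text{ odd},\ k>m,\\
\phantom{-}0,&\text{otherwise}.
\end{cases}
\end{equation}

\begin{thm}[Strahov]\label{ThmZ}
Let $z\in\C$ and $0<\xi<1$.

a) The series defining $\varrho_{z,z-1,2,\xi}(X)$ converges
absolutely, and
$$
\varrho_{z,z-1,2,\xi}(X)=\Pf\left[K(x_i,x_j)\right]_{i,j=1}^n,
$$
where $K$ is given by \eqref{EqS}, \eqref{EqK} with
\begin{equation}\label{EqGz}
G(w)=(1+\sqrt\xi\,w)^{-z}\,(1+\sqrt\xi/w)^{z}.
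\end{equation}
Each of the two contours may be any simple closed contour with the
closed unit disc in its interior and the point $-\xi^{-1/2}$ in its
exterior.

b) We have
$S(x,y)=\sum_{k,m\geq1}\phi(k+x)\,\Upsilon_{k,m}\,\phi(m+y)$, where
the series converges absolutely,
\begin{equation}\label{EqHyper}
\phi(l)=(-1)^l\xi^{l/2}(1-\xi)^z(z)_l\,
\frac{F\bigl(1-z,-z;l+1;\frac{\xi}{\xi-1}\bigr)}{\Gamma(l+1)},
\qquad l\in\Z,
\end{equation}
and $F$ is the Gauss hypergeometric function.
\end{thm}

\begin{rem}
1) The first factor in \eqref{EqGz} is continued from the value $1$
at $w=0$ through the interior of the contour. The second is the
branch on $|w|>\sqrt\xi$ that equals $1$ at infinity.

2) In \cite{Strahov1} the excluded point is printed as $\xi^{-1/2}$.
For circles centered at $0$ this is the same condition. For other
contours the sign must be as above, since the singularity of $G$ is
at $-\xi^{-1/2}$.

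3) In \eqref{EqHyper} we have $(z)_l=\Gamma(z+l)/\Gamma(z)$, and
$F(a,b;c;u)/\Gamma(c)$ is regarded as an entire function of $c$. For
$l<0$ and integer $z$ the formula is understood by continuity in $z$.
\end{rem}

\section{Pfaffian Schur measures}
We describe a specialization of the algebra of symmetric functions by
the values $p=(p_1,p_2,\ldots)$ of the power sums. Define
$h_k=h_k(p)$ by
$$
H(p;u)=\sum_{k\geq0}h_ku^k=\exp\sum_{k\geq1}\frac{p_ku^k}{k},
\qquad h_k=0\ \text{ for } k<0.
$$
For an \emph{arbitrary} integer vector $\beta\in\Z^L$ put
\begin{equation}\label{EqJT}
s_\beta(p)=\det\left[h_{\beta_j-j+i}\right]_{i,j=1}^L.
\end{equation}
Appending zeros to $\beta$ does not change this determinant. When
$\beta$ is a partition, it is the Schur function, by the
Jacobi--Trudi formula. The Pfaffian Schur measure gives $\lambda$ the
mass $s_{\hat\lambda}(p)/\ZC(p)$, where
$$
\hat\lambda=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots),
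\qquad \ZC(p)=\sum_{\lambda\in\Y}s_{\hat\lambda}(p).
$$
In numerical statements we assume that
\begin{equation}\label{EqBound}
|p_k|\leq Aq^k\quad(k\geq1)\qquad\text{for some } A>0,\ 0<q<1.
\end{equation}
Then $H(p;u)$ is holomorphic and has no zeros in $|u|<1/q$.

\begin{thm}\label{ThmSchur}
Assume \eqref{EqBound}. Define $S$ and $K$ by \eqref{EqS},
\eqref{EqK} with $G(w)=H(p;w)/H(p;w^{-1})$, all contours being the
circle $|w|=r$, where $1<r<1/q$.

a) We have
$$
\sum_{\lambda:\,X\subset\DC_2(\lambda)}s_{\hat\lambda}(p)
=\ZC(p)\,\Pf\left[K(x_i,x_j)\right]_{i,j=1}^n.
$$

b) With $\phi(l)=\frac1{2\pi\ii}\oint G(w)w^{-l-1}dw$ we have
$$
S(x,y)=\sum_{k,m\geq1}\phi(k+x)\,\Upsilon_{k,m}\,\phi(m+y).
$$
The series in a) and b) converge absolutely.

c) Both identities also hold for formal series in indeterminates
$p_k$, $\deg p_k=k$. In this case the integrals are taken degree by
degree, over any simple contours surrounding the closed unit disc.
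\end{thm}

\begin{rem}
The involution $h_k\leftrightarrow e_k$ turns $s_{\hat\lambda}$ into
the determinant $\det[e_{\lambda_j-2j+i+1},e_{\lambda_j-2j+i}]$, and
$H(p;u)$ into $E(u)=\sum e_ku^k$. Thus part c) is Theorem 4.1 of
\cite{Strahov1}.
\end{rem}

The proof uses the following two classical identities. For the first
see \cite[I.5, Example 5]{Macdonald}, and for this form of the second
see Stembridge \cite{Stembridge}. We recall the standard arguments,
and add an estimate which settles all questions of convergence.

\begin{prop}[Littlewood]\label{PropLittlewood}
Under \eqref{EqBound} the series $\ZC(p)$ has a convergent majorant
depending only on $A$ and $q$, and
\begin{equation}\label{EqLittlewood}
\ZC(p)=\exp\sum_{k\geq1}\frac{p_k^2-p_{2k}}{2k}.
\end{equation}
\end{prop}
\begin{proof}
First regard $\ZC$ as a formal series in variables
$y=(y_1,\ldots,y_N)$. Let $c(\mu)$ be the number of columns of $\mu$
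of odd length. One can make all columns of $\mu$ even in exactly one
way by adding a horizontal strip, and in exactly one way by removing
one. Both strips have $c(\mu)$ boxes. The branching rule and the
Pieri rule \cite[I.5]{Macdonald} therefore give, respectively, the
two equalities
$$
\ZC(y,u)=\sum_\mu u^{c(\mu)}s_\mu(y)=\ZC(y)\prod_i(1-uy_i)^{-1}.
$$
By induction $\ZC(y)=\prod_{i<j}(1-y_iy_j)^{-1}$. This is
\eqref{EqLittlewood} in each degree.

Now fix $t\in(q,1)$. The Cauchy identity \cite[I.4]{Macdonald},
applied to $p$ and its complex conjugate, gives
$$
\sum_\mu|s_\mu(p)|^2t^{-2|\mu|}
=\exp\sum_{k\geq1}\frac{|p_k|^2}{k\,t^{2k}}
\leq(1-q^2/t^2)^{-A^2}=:C^2.
$$
Hence $|s_\mu(p)|\leq Ct^{|\mu|}$, and
$\sum_\mu t^{|\mu|}=\prod_k(1-t^k)^{-1}<\infty$. Both sides of
\eqref{EqLittlewood} thus converge absolutely, and we may sum over
the degrees.
\end{proof}

\begin{prop}[Schur]\label{PropSchur}
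We have
$$
\prod_{1\leq i<j\leq2n}\frac{w_i-w_j}{w_iw_j-1}
=\Pf\left[\frac{w_i-w_j}{w_iw_j-1}\right]_{i,j=1}^{2n}.
$$
\end{prop}
\begin{proof}
In the variables $u_i=(w_i-1)/(w_i+1)$ the entries are
$(u_i-u_j)/(u_i+u_j)$. The Pfaffian times $\prod_{i<j}(u_i+u_j)$ is
an alternating polynomial of degree $\binom{2n}{2}$, hence a constant
multiple of $\prod_{i<j}(u_i-u_j)$. Take $u_j=\varepsilon^j$ and let
$\varepsilon\to0$. The constant is seen to be the Pfaffian with all
entries above the diagonal equal to $1$. This is $1$, by expansion
along the first row and induction.
\end{proof}

\section{Proof of Theorem \ref{ThmSchur}}
Associate with $X$ the vectors $a,\alpha\in\Z^{2n}$,
$$
a=(x_1+1,x_1,\ldots,x_n+1,x_n),\qquad \alpha_j=a_j+j,
$$
so that $\alpha_{2j-1}=\alpha_{2j}=x_j+2j$. We write $(\alpha,\mu)$
for the vector $\alpha$ followed by the parts of $\mu$. The first
step removes the constraint from the sum.

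\begin{lem}\label{LemmaFree}
We have
$$
\sum_{\lambda:\,X\subset\DC_2(\lambda)}s_{\hat\lambda}(p)
=\sum_{\nu\in\Y}s_{(\alpha,\hat\nu)}(p).
$$
\end{lem}
\begin{proof}
Take $N>n$ so large that $X\subset[-2N,\infty)$. For integers
$l_1,\ldots,l_N$ let $W(l_1,\ldots,l_N)$ be the determinant whose
columns number $2j-1$ and $2j$ are $(h_{l_j+1+i})_{i=1}^{2N}$ and
$(h_{l_j+i})_{i=1}^{2N}$. The function $W$ is symmetric, because
exchanging two pairs of columns is an even permutation. It vanishes
if two arguments differ by at most $1$, because two columns then
coincide. If $\lambda$ has at most $N$ rows and $\nu$ has at most
$N-n$ rows, then \eqref{EqJT} reads
\begin{align*}
s_{\hat\lambda}&=W(L_\lambda),&
L_\lambda&=\{\lambda_j-2j:\ 1\leq j\leq N\},\\
s_{(\alpha,\hat\nu)}&=W(X,Y_\nu),&
Y_\nu&=\{\nu_j-2(n+j):\ 1\leq j\leq N-n\}.
\end{align*}
Call a set of integers \emph{sparse} if it lies in $[-2N,\infty)$ and
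contains no two consecutive integers. The maps
$\lambda\mapsto L_\lambda$ and $\nu\mapsto Y_\nu$ are bijections onto
the sparse sets of sizes $N$ and $N-n$, respectively. Moreover,
$X\subset\DC_2(\lambda)$ if and only if $X\subset L_\lambda$.

Now $W(X,Y_\nu)=0$ unless $X\cup Y_\nu$ is a sparse set of size $N$.
Each sparse set $L\supset X$ of size $N$ arises in this way from
exactly one $\nu$, the one with $Y_\nu=L\setminus X$. So the two sums
in the lemma, restricted to at most $N$ and $N-n$ rows respectively,
have the same nonzero terms. Let $N\to\infty$; the convergence is
absolute by Proposition \ref{PropLittlewood}.
\end{proof}

The second step separates $\alpha$ from $\hat\nu$. For
$w=(w_1,\ldots,w_{2n})$ on the torus $|w_1|=\dots=|w_{2n}|=r$ define
a specialization $p^w$ by
\begin{equation}\label{EqShift}
p^w_k=p_k-\sum_{i=1}^{2n}w_i^{-k},\quad\text{that is,}\quad
H(p^w;u)=H(p;u)\prod_{i=1}^{2n}\Bigl(1-\frac{u}{w_i}\Bigr).
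\end{equation}
All multiple integrals below are over this torus.

\begin{lem}\label{LemmaShift}
For every $\mu\in\Y$,
$$
s_{(\alpha,\mu)}(p)=\frac1{(2\pi\ii)^{2n}}\oint\!\cdots\!\oint
s_\mu(p^w)\prod_{1\leq i<j\leq 2n}\Bigl(1-\frac{w_j}{w_i}\Bigr)
\prod_{j=1}^{2n}\frac{H(p;w_j)\,dw_j}{w_j^{\alpha_j+1}}.
$$
\end{lem}
\begin{proof}
The entry $h_{\beta_j-j+i}$ of \eqref{EqJT} is the coefficient of
$w_j^{\beta_j}$ in $w_j^{j-i}H(p;w_j)$, and Vandermonde's formula
gives $\det[w_j^{j-i}]=\prod_{i<j}(1-w_j/w_i)$. Hence $s_\beta(p)$ is
the coefficient of $w_1^{\beta_1}\cdots w_L^{\beta_L}$ in
\begin{equation}\label{EqGenerating}
\prod_{1\leq i<j\leq L}\Bigl(1-\frac{w_j}{w_i}\Bigr)
\prod_{j=1}^LH(p;w_j).
\end{equation}
Take $\beta=(\alpha,\mu)$. By \eqref{EqShift}, the factors that
involve any of $w_{2n+1},\ldots,w_L$ form the expression
\eqref{EqGenerating} in these variables, with $p^w$ in place of $p$.
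Extracting the coefficient in these variables gives $s_\mu(p^w)$. The
integral extracts the coefficient in $w_1,\ldots,w_{2n}$.
\end{proof}

\begin{proof}[Proof of part a)]
Put $\mu=\hat\nu$ in Lemma \ref{LemmaShift} and sum over $\nu\in\Y$.
On the torus $|p_k^w|\leq(A+2n)r^{-k}$. By Proposition
\ref{PropLittlewood} the series $\sum_\nu s_{\hat\nu}(p^w)=\ZC(p^w)$
converges uniformly there, so we may sum under the integral sign.
Since
$$
(p^w_k)^2-p^w_{2k}
=p_k^2-p_{2k}-2p_k\sum_jw_j^{-k}+2\sum_{i\leq j}(w_iw_j)^{-k},
$$
formula \eqref{EqLittlewood} gives
$$
\ZC(p^w)=\ZC(p)\prod_j\frac1{H(p;w_j^{-1})}
\prod_{i\leq j}\frac{w_iw_j}{w_iw_j-1}.
$$
The rational factors combine as follows:
$$
\prod_{i<j}\Bigl(1-\frac{w_j}{w_i}\Bigr)
\prod_{i\leq j}\frac{w_iw_j}{w_iw_j-1}
=\prod_{i<j}\frac{w_i-w_j}{w_iw_j-1}\,
\prod_j\frac{w_j^{j+1}}{w_j^2-1}.
$$
Using Lemma \ref{LemmaFree} and $\alpha_j=a_j+j$, we arrive at
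\begin{equation}\label{EqMultiple}
\sum_{\lambda:\,X\subset\DC_2(\lambda)}\!\!s_{\hat\lambda}(p)
=\frac{\ZC(p)}{(2\pi\ii)^{2n}}\oint\!\cdots\!\oint
\prod_{i<j}\frac{w_i-w_j}{w_iw_j-1}
\prod_{j=1}^{2n}\frac{G(w_j)\,dw_j}{(w_j^2-1)\,w_j^{a_j}}.
\end{equation}

By Proposition \ref{PropSchur} the first product is a Pfaffian. In
each term of its expansion every variable occurs in exactly one
factor, so the integral of that term splits into $n$ double
integrals. Comparing with \eqref{EqS}, we see that
\eqref{EqMultiple} equals $\ZC(p)\Pf[-S(a_i,a_j)]_{i,j=1}^{2n}$.
Finally, the block matrix $[K(x_i,x_j)]_{i,j=1}^n$ is
$D\,[S(a_i,a_j)]\,D$ with $D=\operatorname{diag}(1,-1,\ldots,1,-1)$.
Its Pfaffian is
$$
\det D\cdot\Pf[S(a_i,a_j)]=(-1)^n\Pf[S(a_i,a_j)]=\Pf[-S(a_i,a_j)],
$$
as required.
\end{proof}

\begin{proof}[Proof of part b)]
The entries $+1$ of $\Upsilon$ are in the positions $(2i+2j+2,2i+1)$,
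$i,j\geq0$, and the entries $-1$ are in the transposed positions. So
for $|w_1|=|w_2|=r$
\begin{align*}
\sum_{k,m\geq1}\frac{\Upsilon_{k,m}}{w_1^{k+1}w_2^{m+1}}
&=\frac1{w_1^2w_2^2-1}
\left(\frac{w_1}{w_1^2-1}-\frac{w_2}{w_2^2-1}\right)\\
&=\frac{w_2-w_1}{(w_1w_2-1)(w_1^2-1)(w_2^2-1)}.
\end{align*}
The series is majorized by $\sum r^{-k-m}$. Insert it in \eqref{EqS}
and integrate term by term.
\end{proof}

\begin{proof}[Proof of part c)]
The component of degree $d$ of $G(w)$ is a Laurent polynomial in $w$
with exponents in $[-d,d]$. Hence in degree $d$ the choice of
contours is immaterial, and each side of a) and b) is a polynomial in
$p_1,\ldots,p_d$. Fix complex values of these, and apply a) and b) to
$(up_1,u^2p_2,\ldots,u^dp_d,0,0,\ldots)$. For $|u|\leq1$ these
sequences satisfy \eqref{EqBound} with common $A$ and $q$. So all
series converge uniformly in $u$, and it remains to compare the
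coefficients of $u^d$.
\end{proof}

\section{Proof of Theorem \ref{ThmZ}}
\begin{prop}\label{PropSpecialization}
Let $p_k=z(-\sqrt\xi)^k$. Then
$\MC_{z,z-1,2,\xi}(\lambda)=s_{\hat\lambda}(p)/\ZC(p)$.
\end{prop}
\begin{proof}
The hook-content formula \cite[I.3, Example 4]{Macdonald} states
that, for every $z\in\C$,
$$
s_\mu(p)=(-\sqrt\xi)^{|\mu|}\prod_{(i,j)\in\mu}
\frac{z+j-i}{\mu_i-j+\mu'_j-i+1}.
$$
A box $(i,j)$ of $\lambda$ gives two boxes $(2i-1,j)$ and $(2i,j)$ of
$\mu=\hat\lambda$, and $\mu'_j=2\lambda'_j$. The factors of these two
boxes are
$$
\frac{z+j-2i+1}{\lambda_i-j+2(\lambda'_j-i)+2}
\qquad\text{and}\qquad
\frac{z+j-2i}{\lambda_i-j+2(\lambda'_j-i)+1}.
$$
Therefore
\begin{equation}\label{EqDoubling}
s_{\hat\lambda}(p)=\xi^{|\lambda|}\,
\frac{(z)_{\lambda,2}(z-1)_{\lambda,2}}{H(\lambda,2)H'(\lambda,2)}.
\end{equation}
By \eqref{EqLittlewood},
$\ZC(p)=\exp\sum_k(z^2-z)\xi^k/(2k)=(1-\xi)^{-z(z-1)/2}$. Now compare
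with \eqref{EqZMeasure}.
\end{proof}

This specialization satisfies \eqref{EqBound} with $q=\sqrt\xi$, and
$H(p;w)=(1+\sqrt\xi\,w)^{-z}$. Theorem \ref{ThmSchur} a) thus gives
Theorem \ref{ThmZ} a) for circles of any radius $r\in(1,\xi^{-1/2})$.
The rational factor in \eqref{EqS} has no poles when $|w_1|,|w_2|>1$.
By Cauchy's theorem, any two contours allowed in Theorem \ref{ThmZ}
can be shrunk, one after the other, to such a circle with $r$ close
to $1$. This proves a).

For b) it is enough, by Theorem \ref{ThmSchur} b), to compute the
Laurent coefficients of \eqref{EqGz}. Multiplying the two binomial
series we get, for $z\notin\Z$,
\begin{align*}
\phi(l)&=(-\sqrt\xi)^l\sum_{j\geq\max(0,-l)}
\frac{(z)_{l+j}(-z)_j}{(l+j)!\,j!}\,\xi^j\\
&=(-\sqrt\xi)^l(z)_l\,\frac{F(z+l,-z;l+1;\xi)}{\Gamma(l+1)}.
\end{align*}
Pfaff's transformation \cite[(15.8.1)]{DLMF},
$$
\frac{F(a,b;c;\xi)}{\Gamma(c)}=(1-\xi)^{-b}\,
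\frac{F\bigl(c-a,b;c;\frac{\xi}{\xi-1}\bigr)}{\Gamma(c)},
$$
turns this into \eqref{EqHyper}. The coefficient $\phi(l)$ is an
entire function of $z$, so the case $z\in\Z$ follows by continuity.
\qed

\section{The Plancherel measure with the Jack parameter $\theta=2$}
\label{SectionPlancherel}
For real $\eta$ the Poissonized Plancherel measure with $\theta=2$ is
$$
\MC_{\infty,\infty,2,\eta}(\lambda)
=e^{-\eta^2}\frac{(2\eta^2)^{|\lambda|}}{H(\lambda,2)H'(\lambda,2)}.
$$

\begin{thm}[Strahov]
The mass of $\{\lambda: X\subset\DC_2(\lambda)\}$ under this measure
is $\Pf[K(x_i,x_j)]_{i,j=1}^n$. Here $K$ is given by \eqref{EqS},
\eqref{EqK} with $G(w)=\exp\bigl(\sqrt2\,\eta(w-w^{-1})\bigr)$ and
any simple contours surrounding the closed unit disc. In terms of
Bessel functions,
$$
S(x,y)=\sum_{k,m\geq1}J_{k+x}(2\sqrt2\,\eta)\,\Upsilon_{k,m}\,
J_{m+y}(2\sqrt2\,\eta).
$$
\end{thm}
\begin{proof}
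Take $p=(\sqrt2\,\eta,0,0,\ldots)$. Then $s_\mu(p)$ is $p_1^{|\mu|}$
divided by the product of the hook lengths of $\mu$
\cite[I.3, Example 5]{Macdonald}. For $\mu=\hat\lambda$ this product
is $H(\lambda,2)H'(\lambda,2)$, as in \eqref{EqDoubling}. Also
$\ZC(p)=e^{\eta^2}$ by \eqref{EqLittlewood}. So the measure is
$s_{\hat\lambda}(p)/\ZC(p)$, and Theorem \ref{ThmSchur} applies. The
Laurent coefficients of $G$ are read off from
$\exp\bigl(\tfrac t2(w-w^{-1})\bigr)=\sum_{l\in\Z}J_l(t)w^l$.
\end{proof}

\end{document}
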